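\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\eps}{\epsilon}
\newcommand{\e}{{\rm e}}
\newcommand{\ex}{{\bf E}}
\newcommand{\B}{{\cal B}}
\newcommand{\avg}[1]{\langle #1 \rangle}

\begin{document}

\title{A short proof that random hypergraphs are 2-colorable
up to the second moment bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Let $H_k(n,m)$ consist of $m$ independent, uniformly random
$k$-subsets of $n$ vertices. Achlioptas and Moore proved that
$H_k(n,rn)$ is 2-colorable with high probability if
$r<2^{k-1}\ln 2-(\ln 2)/2-(1+\eps)/2$ and $k\ge k_0(\eps)$. We give a
short, self-contained proof that needs neither a sharp threshold
theorem nor the Laplace method. We add the edges one at a time and
show that the truncated logarithm of the conditional second moment
ratio grows, in expectation, by a factor of at most $1+O(1/n)$ per
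edge.
\end{abstract}

\section{Introduction}

A hypergraph is {\em 2-colorable} if its vertices can be given two
colors so that each edge contains both. We write $H_k(n,m)$ for the
hypergraph on $[n]=\{1,\ldots,n\}$ whose edges are
$\lfloor m\rfloor$ independent, uniformly random $k$-subsets of $[n]$.
The edge size $k$ is fixed, and an event holds {\em with high
probability} (w.h.p.) if its probability tends to 1 as $n\to\infty$.
Let $r_k$ be the supremum of the densities $r$ at which $H_k(n,rn)$ is
w.h.p.\ 2-colorable.

The first moment gives $r_k\le 2^{k-1}\ln 2-(\ln 2)/2$. Lower bounds
of order $2^k/k^2$ and $2^k/k$ were found by Alon and
Spencer~\cite{AS} and by Achlioptas, Kim, Krivelevich and
Tetali~\cite{AKKT}. Achlioptas and Moore~\cite{AM02} then used the
second moment method to come within an additive constant of the upper
bound.

\begin{theorem}[\cite{AM02}]\label{thm:main}
Let $\eps>0$ and $k\ge k_0(\eps)$. Then $H_k(n,rn)$ is w.h.p.\
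2-colorable for every fixed
\begin{equation}\label{eq:rstar}
 r\;<\;r^*:=2^{k-1}\ln 2-\frac{\ln 2}{2}-\frac{1+\eps}{2}\enspace .
\end{equation}
\end{theorem}

By studying clusters of colorings, Coja-Oghlan and
Zdeborov\'a~\cite{CZ} later raised the bound to
$2^{k-1}\ln 2-\ln 2-o_k(1)$. Recently Zakharov~\cite{Zak}, following
the work of Carenini~\cite{Car} and OpenAI~\cite{OAI} on random
$k$-SAT, proved that the hypergraph is w.h.p.\ not 2-colorable above
$r_k$.

The original proof of Theorem~\ref{thm:main} involves a maximization
in three variables. Counting only colorings with equal color classes,
as in \cite[Sect.~4.1]{CZ} and~\cite{DKS}, leaves one variable. This
gives the simplest earlier proof that we know of, which has three
parts.
\begin{enumerate}
\item A calculus argument~\cite{AM06} shows that a certain function
has a unique, nondegenerate maximum.
\item Stirling's formula and the Laplace method then bound the second
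moment ratio by a constant, so colorings exist with probability
bounded away from zero.
\item A sharp threshold theorem raises this probability to $1-o(1)$.
One can use Friedgut's theorem~\cite{Fri,FriH}, or the concentration
result of~\cite{Zak}, which combines clause replacement, a count of
forced variables and the Efron--Stein inequality. Small subgraph
conditioning~\cite{Ras} is another way to reach high probability.
\end{enumerate}

Here we replace the third part by a one-page lemma that uses only the
inequalities of Jensen and Markov. The lemma tolerates a polynomially
large second moment ratio. As a result the second part disappears,
and the first shrinks to a non-strict inequality with a short proof.
We use no result from the papers above, and the proof bounds the
failure probability by $O(n^{-1/2}\ln n)$.

The closest antecedent of our lemma is the work of Perkins and
Xu~\cite{PX} on the symmetric perceptron. They too add constraints one
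at a time and control the effect of the next constraint through the
overlap of two random solutions. Their induction follows the logarithm
of the number of solutions, using the planted model and three stopping
times. We follow the conditional second moment ratio instead. This
quantity controls the overlaps by itself, so no other bookkeeping is
needed.

\section{Second moment and balanced colorings}

Put $K=2^{k-1}$ and $q=1-1/K$. For now let $n$ be even, and let $\B$
be the set of {\em balanced} vectors $\sigma\in\{-1,1\}^n$, those with
$\sum_i\sigma_i=0$. In place of edges we use {\em random tuples}
$(v_1,\ldots,v_k)$, whose entries are independent and uniform in
$[n]$. We say that $\sigma$ {\em survives} the tuple if
$\sigma_{v_1},\ldots,\sigma_{v_k}$ are not all equal. Each
$\sigma\in\B$ survives with probability exactly $q$.

Suppose that $\sigma,\tau\in\B$ differ in $xn$ places, so that their
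{\em overlap} $\rho=\frac1n\sum_i\sigma_i\tau_i$ equals $1-2x$. The
two colorings cut $[n]$ into two classes of size $xn/2$ and two of
size $(1-x)n/2$. A random tuple is therefore monochromatic under both
with probability $u(x)/K$, where $u(x)=x^k+(1-x)^k$. Hence
\begin{equation}\label{eq:pair}
 \Pr[\sigma\mbox{ and }\tau\mbox{ both survive}]
 \;=\;1-\frac2K+\frac{u(x)}{K}\;=:\;q^2f(\rho)\enspace .
\end{equation}
Rearranging and using $Ku(x)=\frac12[(1+\rho)^k+(1-\rho)^k]$, we get
\begin{equation}\label{eq:f}
 f(\rho)=\frac1q\left(1-\frac{1-u(x)}{K-1}\right)
 =1+\frac{1}{(K-1)^2}\sum_{j\ge1}\binom{k}{2j}\rho^{2j}\enspace .
\end{equation}
In particular,
\begin{equation}\label{eq:fbounds}
 1+\rho^2/K^2\;\le\;f(\rho)\;\le\;1/q\;\le\;2\enspace .
\end{equation}

For nonempty $S\subseteq\B$, let $\avg{g}_S$ denote the average of
$g(\rho)$ over all $|S|^2$ ordered pairs $\sigma,\tau\in S$. If $X$
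counts the members of $S$ that survive $s$ independent random tuples,
then \eqref{eq:pair} gives $\ex[X^2]/\ex[X]^2=\avg{f^s}_S$. Our
potential is the truncated logarithm of this ratio:
\[
 \Phi_s(S)=\min\left\{\ln\avg{f^s}_S\,,\ \sqrt n\right\}\enspace ,
 \qquad \Phi_s(\emptyset)=\sqrt n\enspace .
\]
It is non-negative, since $f\ge1$.

\section{Proof outline}

Two lemmata suffice. The first says that the potential starts small,
and the second that it grows slowly.

\begin{lemma}\label{lem:start}
Let $\eps>0$ and $k\ge k_0(\eps)$. For all even $n$ and all integers
$0\le M\le r^*n$, we have $\Phi_M(\B)\le 2\ln(n+1)$.
\end{lemma}

\begin{lemma}\label{lem:step}
For $k\ge4$ and $\delta>0$ there is a constant $C=C(k,\delta)$ with
the following property. Let $n$ be even, let $S\subseteq\B$, and let
$S'$ be the set of members of $S$ that survive one random tuple. Then,
for every integer $s\ge\delta n$,
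\[
 \ex[\Phi_{s-1}(S')]\;\le\;(1+C/n)\,\Phi_s(S)\enspace .
\]
\end{lemma}

\noindent{\bf Proof of Theorem~\ref{thm:main}.}
Fix $0<r<r^*$ and put $\delta=(r^*-r)/2$. Given any $n$, let $N$ be
the even member of $\{n,n+1\}$. We apply the lemmata on $N$ vertices,
with $M=\lfloor r^*N\rfloor$ and $m=\lfloor(r+\delta)N\rfloor$.

Draw an infinite sequence of independent random tuples from $[N]$, and
let $S_t$ be the set of balanced vectors that survive the first $t$ of
them. For $t<m$ we have $M-t\ge\delta N$, so Lemma~\ref{lem:step}
applies to $S_t$ with $s=M-t$. Applying it $m$ times, and then
Lemma~\ref{lem:start}, gives
\[
 \sqrt N\,\Pr[S_m=\emptyset]\;\le\;\ex[\Phi_{M-m}(S_m)]
 \;\le\;(1+C/N)^m\,\Phi_M(\B)\;=\;O(\ln N)\enspace .
\]

It remains to discard a few tuples, as in~\cite{DFG}. Call a tuple
{\em good} if its entries are distinct and lie in $[n]$. The first
$\lfloor rn\rfloor$ good tuples form a copy of $H_k(n,rn)$. Each tuple
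is bad with probability at most $k^2/N$, so the expected number of bad
tuples among the first $m$ is $O(1)$. Since $m-rn\ge\delta n-1$,
Markov's inequality shows that with probability $1-O(1/n)$ our copy
uses only the first $m$ tuples. In that case any member of $S_m$
2-colors it. Thus $H_k(n,rn)$ is 2-colorable with probability
$1-O(n^{-1/2}\ln n)$.\qed

\section{Proof of Lemma~\ref{lem:start}}

Let $h(x)=-x\ln x-(1-x)\ln(1-x)$. We will show that
\begin{equation}\label{eq:key}
 h(x)+r^*\ln f(1-2x)\;\le\;\ln 2\qquad\mbox{for all }x\in[0,1]
 \enspace .
\end{equation}
The lemma then follows from $\binom nd\le\e^{nh(d/n)}$ and
$|\B|\ge2^n/(n+1)$, because
\[
 \avg{f^M}_{\B}\;\le\;\frac1{|\B|}\sum_{d=0}^n\binom nd
 f(1-2d/n)^{r^*n}\;\le\;\frac{(n+1)\,2^n}{|\B|}\;\le\;(n+1)^2
 \enspace .
\]

By symmetry it is enough to prove \eqref{eq:key} for $x\le1/2$. In the
rest of this section, asymptotic notation refers to $k\to\infty$ with
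$\eps$ fixed, uniformly in $x$. Put $\rho=1-2x$ and
$a=r^*/(K-1)=\ln2+O(2^{-k})$.

\subsection{The case $1/k\le x\le1/2$}

Here $0\le\rho\le\rho_0:=1-2/k$. The series in \eqref{eq:f} has
non-negative coefficients, so
$f(\rho)-1\le(\rho/\rho_0)^2\,(f(\rho_0)-1)$. Moreover $\rho_0\to1$,
and
\[
 r^*\,(f(\rho_0)-1)\;=\;a\,\frac{Ku(1/k)-1}{K-1}
 \;\longrightarrow\;\frac{\ln2}{\e}\;<\;\frac12\enspace .
\]
So for large $k$ we have
$r^*\ln f(\rho)\le r^*(f(\rho)-1)\le\rho^2/2$. On the other hand
$h''\le-4$, so $h(x)\le\ln2-\rho^2/2$. Adding the two bounds gives
\eqref{eq:key}.

\subsection{The case $0\le x\le1/k$}

From $(1-x)^k\le1-kx+\binom k2x^2$ and $x^k\le kx^2/2$ we get
$1-u(x)\ge kx(1-kx/2)$. Set $\lambda=ak(1-kx/2)$, and note that
$\lambda\ge ak/2$. The first expression in \eqref{eq:f}, together with
$\ln(1-y)\le-y$, gives
\[
 r^*\ln f(\rho)\;\le\;-r^*\ln q-\lambda x
 \;=\;\ln2-(1+\eps)\,2^{-k}+O(4^{-k})-\lambda x\enspace .
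\]
In the last step we multiplied $r^*=(K-\frac12)\ln2-\frac{1+\eps}2$ by
$-\ln q=\frac1K+\frac1{2K^2}+O(K^{-3})$. This settles $x=0$. For $x>0$
we have $h(x)\le x(1-\ln x)$, so it suffices to show that
\[
 x\,(1-\ln x-\lambda)\;\le\;(1+o(1))\,2^{-k}\enspace .
\]
If $x\ge k^{-3}$, the left side is negative for large $k$, since
$1+3\ln k<ak/2$. If $x<k^{-3}$, then $\lambda=k\ln2+o(1)$, and the
inequality $1+\ln y\le y$ with $y=\e^{-\lambda}/x$ bounds the left
side by $\e^{-\lambda}=(1+o(1))\,2^{-k}$.\qed

\section{Proof of Lemma~\ref{lem:step}}

There is nothing to prove if $\Phi_s(S)=\sqrt n$. So assume that $S$
is nonempty and that $U:=\ln\avg{f^s}_S<\sqrt n$. Define
\[
 Y=\frac{|S'|}{q\,|S|}\enspace ,\qquad
 W=\frac{\sum_{\sigma,\tau\in S'}f(\rho)^{s-1}}
        {q^2\sum_{\sigma,\tau\in S}f(\rho)^{s}}\enspace ,\qquad
 V=\avg{f-1}_S\enspace .
\]
We have $\ex[Y]=1$, and \eqref{eq:pair} gives $\ex[W]=1$ and
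$\ex[(1-Y)^2]=V$. The potential controls the variance $V$: since
$f-1\le2\ln f$ for $1\le f\le2$, Jensen's inequality gives
\begin{equation}\label{eq:V}
 V\;\le\;\frac2s\,\avg{\ln f^s}_S\;\le\;\frac{2U}{s}\enspace .
\end{equation}

\subsection{Tuples that destroy most of $S$}

Let $b(i,j)$ be the average of $\sigma_i\sigma_j$ over $\sigma\in S$.
If $Y<1/4$, then the tuple $(v_1,\ldots,v_k)$ is monochromatic under
more than three quarters of $S$. Therefore $b(v_1,v_2)>1/2$ and
$b(v_3,v_4)>1/2$. Expanding the square and using \eqref{eq:fbounds},
\[
 \ex[b(v_1,v_2)^2]
 \;=\;\frac1{|S|^2}\sum_{\sigma,\tau\in S}\;
   \frac1{n^2}\sum_{i,j}\sigma_i\tau_i\,\sigma_j\tau_j
 \;=\;\avg{\rho^2}_S\;\le\;K^2V\enspace .
\]
By Markov's inequality, each of the two events has probability at most
$4K^2V$. They involve different entries of the tuple, so they are
independent, and
\begin{equation}\label{eq:rare}
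 \Pr[Y<1/4]\;\le\;16K^4V^2\enspace .
\end{equation}

\subsection{The change in the potential}

We claim that, for every tuple,
\begin{equation}\label{eq:pointwise}
 \Phi_{s-1}(S')\;\le\;U+(W-1)+2(1-Y)+8(1-Y)^2
   +\sqrt n\;{\bf 1}_{Y<1/4}\enspace .
\end{equation}
If $Y<1/4$, the first four terms on the right add up to at least
$0-1+3/2>0$, while the left side is at most $\sqrt n$. If $Y\ge1/4$,
then $S'$ is nonempty, and the definitions of $W$ and $Y$ give
\[
 \ln\avg{f^{s-1}}_{S'}\;=\;U+\ln W+2\ln(1/Y)\enspace .
\]
The claim now follows from $\ln W\le W-1$ and
\[
 \ln\frac1Y\;\le\;\frac1Y-1\;=\;(1-Y)+\frac{(1-Y)^2}{Y}
 \;\le\;(1-Y)+4(1-Y)^2\enspace .
\]

Take expectations in \eqref{eq:pointwise}. The terms $W-1$ and
$2(1-Y)$ have mean zero, so \eqref{eq:rare}, \eqref{eq:V} and
$U<\sqrt n$ yield
\[
 \ex[\Phi_{s-1}(S')]\;\le\;U+8V+16K^4\sqrt n\;V^2
 \;\le\;U\left(1+\frac{16}{s}+\frac{64K^4n}{s^2}\right)\enspace .
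\]
Since $U=\Phi_s(S)$ and $s\ge\delta n$, the lemma holds with
$C=16/\delta+64K^4/\delta^2$.\qed

\section{Conclusions}

For hypergraph 2-colorability, a crude bound on the second moment
ratio at one density already yields colorings with high probability at
every smaller density. We end with two comments on the reach of the
argument.\medskip

\noindent $\bullet$ We needed $k$ to be large only in order to verify
\eqref{eq:key}. For each $k\ge4$, the proof gives $r_k\ge r^*$ for any
$r^*>0$ satisfying \eqref{eq:key}, which is the inequality behind the
explicit values tabulated in~\cite{AM02}. To include $k=3$, truncate
the potential at $n^{1/3}$ instead of $\sqrt n$, and let $A$ be the
symmetric 0--1 matrix that records whether $b(i,j)>1/2$. If $Y<1/4$
then $A_{v_1v_2}A_{v_2v_3}A_{v_3v_1}=1$, so
\[
 \Pr[Y<1/4]\;\le\;\frac{{\rm tr}\,A^3}{n^3}
 \;\le\;\left(\frac{{\rm tr}\,A^2}{n^2}\right)^{3/2}
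 \;\le\;(4K^2V)^{3/2}\enspace .
\]
For $U<n^{1/3}$, \eqref{eq:V} gives $n^{1/3}V^{3/2}=O(U/n)$, and the
proof concludes as before.\medskip

\noindent $\bullet$ Lemma~\ref{lem:step} is not a general sharp
threshold theorem. It is useful only while the second moment ratio is
small, so it does not by itself reach the stronger bound of~\cite{CZ}.
It would be interesting to find an equally simple potential that does.

\end{document}
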